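# Turning Layers, Coalescing Saddles, and Stripe Selection for a Generalised Swift–Hohenberg Equation in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unstable modes of a slowly varying pattern-forming system are organised by its turning points. For a heterogeneous generalised Swift–Hohenberg equation, Klika, Dalwadi, Krause and Gaffney described these points formally, at leading order and in one dimension. We give a rigorous theory on smooth bounded domains of any dimension. The one-dimensional WKBJ exponent, integrated along optimal paths, is shown to bound every mode beyond its turning surface. For generic heterogeneity we then determine the growth rates and structure of the fastest growing modes. When the heterogeneity peaks on the boundary, the Airy layer of width $\varepsilon^{2/3}$ describes these modes only in one dimension. In every higher dimension it is replaced by a layer of width $\varepsilon^{4/5}$ in which four saddles coalesce, and the wavevectors are tangent to the boundary. We prove that this layer selects a unique wavenumber. We also prove the conjectured agreement of multiple scales with coalescing saddles on the inner scale, to all orders, for polynomial phases with any number of saddles.

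## 1 Introduction

WKBJ approximations fail at turning points, where an inner solution must connect oscillation to decay. Klika et al. [1], building on [2], constructed such solutions for a fourth-order pattern-forming equation by applying the method of Chester, Friedman and Ursell [3] to a contour integral with quintic phase. At one of the two turning points they recovered the leading term by multiple scales, and they conjectured that this shortcut works more widely. They left the second turning point open in this respect, and they identified more than one spatial dimension as a basic obstacle.

In this article we address both the conjecture and the higher-dimensional problem. The latter is our main concern, since its answer differs from a pointwise reading of the one-dimensional theory.

### 1.1 The heterogeneous Swift–Hohenberg model

Simulations and formal amplitude equations show that parameter gradients orient stripes [4, 5, 6], and formal studies of convection under slowly varying conditions go back at least to Walton [7]. The exponent $4/5$ below is the one suggested by the Newell–Whitehead–Segel scaling. We claim no novelty for that heuristic or for the qualitative orientation effect. To our knowledge, the spectral asymptotics and the uniqueness of the selected wavenumber have not been proved before.

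Our methods draw on Agmon's weighted estimates [8], the miniwells of Helffer and Sjöstrand [9], and the boundary-layer analysis of surface superconductivity [10] and of the confined Stark effect [11].

Let $\Omega\subset\mathbb R^d$ be a smooth, bounded, connected domain, and let $r\in C^\infty(\overline\Omega)$ be real. We consider
$$
\partial_tu=r(x)u-(1+\alpha\varepsilon^2\Delta+\beta\varepsilon^4\Delta^2)u-N(u),\qquad \partial_{\mathbf n}u=\partial_{\mathbf n}\Delta u=0\ \text{ on }\partial\Omega, \tag{1}
$$
with $\alpha,\beta>0$ and $N(0)=N'(0)=0$. For $d=1$ this is the model of [1]. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the linear growth rates about $u=0$. Freezing $r$ at its maximum predicts the rate $\lambda_*=\max r-1+\alpha^2/(4\beta)$.

To illustrate the main result, suppose that $r$ has a single generic maximum on the boundary, as a linear gradient does in a ball. Let $g$ be the value of $|\nabla r|$ there, and let $q$ be the least eigenvalue of the Hessian of $-r|_{\partial\Omega}$. We shall prove that
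$$
\lambda_*-\lambda_1=\begin{cases}z_1(2\alpha)^{1/3}(g\varepsilon)^{2/3}+o(\varepsilon^{2/3}),&d=1,\\[3pt] \Theta_0\,\beta^{1/5}(g\varepsilon)^{4/5}+(\Theta_0''\alpha q/2)^{1/2}\,\varepsilon+o(\varepsilon),&d\ge2.\end{cases} \tag{2}
$$
Here $-z_1$ is the first zero of $\mathrm{Ai}'$, and $\Theta_0,\Theta_0''$ are universal positive constants. Adding a constant to $r$ shifts all the growth rates equally, so (2) also gives the instability threshold.

We have three aims: (i) to control the outer solution in any dimension; (ii) to justify multiple scales at both turning points; and (iii) to find the modes that appear first. Section 2 treats (i) and (ii). Section 3 solves the inner problem at a wall. Section 4 derives the main result, Theorem 4, which contains (2). Section 5 discusses what remains open.

## 2 Asymptotics of the linearised model

Set
$$
\gamma=\frac{\alpha^2}{4\beta},\qquad h=\Big(\frac{2\beta}{\alpha}\Big)^{1/2}\varepsilon,\qquad V=\frac{\max r-r}{\gamma},\qquad E=\frac{\lambda_*-\lambda}{\gamma}.
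$$
Then $u=e^{\lambda t}p(x)$ solves the linearisation of (1) precisely when
$$
Hp=Ep,\qquad H=A^2+V,\qquad A=-h^2\Delta-1, \tag{3}
$$
where $A$ carries the Neumann condition. The operator $H$ is self-adjoint, with form $\mathcal Q(p)=\|Ap\|^2+\int V|p|^2$ on the domain of $A$ and eigenvalues $0\le E_1\le E_2\le\cdots$. The turning points $a$ and $b$ of [1] become the surfaces $V=E$ and $V=E-1$.

Norms are $L^2$ norms, eigenfunctions are real and normalised, and $c,C$ denote positive constants independent of $h$. For $f$ in the domain of $A$ and a bounded Lipschitz function $\chi$, integrating $\chi^2fAf$ by parts gives
$$
\|\chi h\nabla f\|\le C\big(\|\chi f\|+\|\chi Af\|+h\|f\nabla\chi\|\big). \tag{4}
$$

### 2.1 Outer solution

Fix $E_*\ge0$ and define
$$
\kappa=\operatorname{Im}\Big(1+i\sqrt{(V-E_*)_+}\Big)^{1/2},\qquad S(x)=\inf\int\kappa\,|dx|,
$$
where the infimum is over paths in $\overline\Omega$ from $\{V\le E_*\}$ to $x$. Then $|\nabla S|\le\kappa$ and $2\kappa\sqrt{1+\kappa^2}=\sqrt{(V-E_*)_+}$. For $d=1$, $\kappa/h$ is exactly the decay rate of the WKBJ solution in [1].

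Let $p$ be an eigenfunction with $E\le E_*$. Put $v=Ap$, so that $Av=(E-V)p$. Fix $0<\theta<1$ and $c_0>0$, and set
$$
\phi=\theta S,\qquad \mathcal N=\|e^{\phi/h}p\|^2+\|e^{\phi/h}v\|^2 .
$$
By (4), the norms of $e^{\phi/h}h\nabla p$ and $e^{\phi/h}h\nabla v$ are at most $C\mathcal N^{1/2}$.

Take a smooth cutoff $\chi$ equal to $0$ for $V\le E_*+c_0$ and to $1$ for $V\ge E_*+2c_0$. On its support, $w=\sqrt{V-E}$ is smooth and positive, uniformly in $E$. There the combination $z=v+iwp$ reduces (3) to second order. Indeed, for $\varphi\in H^1(\Omega)$ supported in $\operatorname{supp}\chi$,
$$
\int\big(h^2\nabla z\cdot\nabla\bar\varphi-(1+iw)z\bar\varphi\big)=ih^2\int\nabla w\cdot(p\nabla\bar\varphi-\bar\varphi\nabla p).
$$
Choose $\varphi=\omega\chi^2e^{2\phi/h}z$, with $\omega$ real and smooth on $\operatorname{supp}\chi$. In terms of $Z=\chi e^{\phi/h}z$, this gives
$$
\int\omega\big[(h\nabla Z-Z\nabla\phi)\cdot(h\nabla\bar Z+\bar Z\nabla\phi)-(1+iw)|Z|^2\big]=O(h\mathcal N).
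$$
The imaginary part with $\omega=1$, and the real part with $\omega=\kappa/\sqrt{1+\kappa^2}$, yield
$$
\int w|Z|^2\le\theta\int2\kappa|h\nabla Z||Z|+Ch\mathcal N,\qquad \int\omega|h\nabla Z|^2\le\int\kappa\sqrt{1+\kappa^2}\,|Z|^2+Ch\mathcal N .
$$
Since $2\kappa|h\nabla Z||Z|\le\omega|h\nabla Z|^2+\kappa^2\omega^{-1}|Z|^2$ and $2\kappa\sqrt{1+\kappa^2}\le w$, we obtain $(1-\theta)\int w|Z|^2\le Ch\mathcal N$.

Now $|z|^2=v^2+w^2p^2$ and $\|v\|^2\le E_*$. Hence
$$
\mathcal N\le Ch\mathcal N+C\max_{V\le E_*+2c_0}e^{2S/h}.
$$
The first term on the right is absorbed for small $h$. The maximum of $S$ over $\{V\le E_*+2c_0\}$ tends to zero with $c_0$. Taking $c_0$ and $1-\theta$ small proves the following.

**Theorem 1.** *For every $c>0$ and all sufficiently small $h$, every eigenfunction with $E\le E_*$ satisfies $\|e^{S/h}p\|\le e^{c/h}$.*

### 2.2 Inner solution and multiple scales

Let $P$ be any non-constant polynomial, and let $D$ denote $-i$ times differentiation. After rescaling, the inner equations of [1] have the form
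$$
P(hD)p=xp. \tag{5}
$$
Suppose that $m\ge2$ saddles coalesce at $k_*$ when $x=x_*$, so that
$$
P(k)-x_*=\sum_{j\ge m}c_j(k-k_*)^j,\qquad c_m\ne0 .
$$
The uniform asymptotics of the associated integrals are classical [3, 12], as are the differential equations for the canonical ones [13]. The comparison with multiple scales can be made directly.

**The multiple-scales hierarchy.** Put $\eta=h^{1/(m+1)}$, $X=(x-x_*)/h$ and $\sigma=\eta X$. The ansatz $p=e^{ik_*X}F(\sigma)$, with $F=\sum_j\eta^jF_j$, gives
$$
\big(c_mD^m-\sigma+R(D)\big)F=0,\qquad R(t)=\sum_{j\ge1}\eta^jc_{m+j}t^{m+j}. \tag{6}
$$
Define polynomials $B_j$ by
$$
B(t)=\exp\Big(-i\int_0^tR\Big)=\sum_{j\ge0}\eta^jB_j(t).
$$
Since $B(D)\sigma=\sigma B(D)-iB'(D)$, we have the identity of formal series
$$
\big(c_mD^m-\sigma+R(D)\big)B(D)=B(D)(c_mD^m-\sigma).
$$
As $B_0=1$, the series $B(D)$ is invertible. Thus the solutions of (6) are exactly the series $B(D)Y$, where each coefficient of $Y$ solves $c_mD^mY=\sigma Y$.

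Let $L_0,\dots,L_m$ be the successive rays on which $ic_mt^{m+1}>0$. The functions
$$
Y_l(\sigma)=\int_{L_l-L_0}\exp\Big(i\sigma t-\frac{ic_mt^{m+1}}{m+1}\Big)dt,\qquad 1\le l\le m,
$$
solve this last equation. For $1\le j\le m$, $D^{j-1}Y_l(0)$ equals $e^{2\pi ijl/(m+1)}-1$ times a non-zero factor independent of $l$. By Vandermonde's determinant, the $Y_l$ form a basis.

**The contour integrals.** Let $\Phi(k)=\int_{k_*}^k(P-x_*)$. Choose polygonal paths $\Gamma_l$ from $k_*$ to infinity that start along $k_*+L_l$ and satisfy $\operatorname{Re}(i\Phi)\ge c|k-k_*|^{m+1}$. These exist because each component of $\{\operatorname{Re}(i\Phi)>0\}$ is unbounded, by the maximum principle, and so contains the far part of a ray on which the leading term of $i\Phi$ is positive. Then
$$
I_l(x)=\int_{\Gamma_l-\Gamma_0}e^{i((x-x_*)k-\Phi(k))/h}\,dk
$$
solves (5) exactly. With $k=k_*+\eta t$, its integrand is that of $Y_l$ multiplied by $e^{ik_*X}B(t)$.

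Where $|\eta t|\le c_1$ with $c_1$ small, the exponent of $B$ has modulus at most half that of $c_mt^{m+1}/(m+1)$. After removing the factor $e^{ik_*X}$, Taylor's theorem in $\eta$ therefore bounds the error from keeping $J$ terms of $B$ by
$$
C\eta^J(1+|t|)^Ce^{|\sigma t|-c|t|^{m+1}}.
$$
On the remaining parts of the paths and rays, the respective integrands obey the same bound, because $1\le(\eta|t|/c_1)^J$ there. Integrating and using Young's inequality gives the following.

**Theorem 2.** *For every $J\ge1$, uniformly for $\sigma\in\mathbb C$ and $0<h\le1$,*
$$
I_l(x)=\eta e^{ik_*X}\Big[\sum_{j<J}\eta^jB_j(D)Y_l(\sigma)+O\big(\eta^Je^{C|\sigma|^{1+1/m}}\big)\Big].
$$
*The solutions of the multiple-scales hierarchy (6) are exactly the linear combinations of the $m$ series $B(D)Y_l$, with coefficients that are formal power series in $\eta$.*

The error is $O(\eta^{J-o(1)})$ for $|\sigma|\le|\log h|^{1/2}$, so the expansion reaches into the matching region $|\sigma|\gg1$. No change of variable to a canonical phase, and hence no branch selection, is needed.

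**The two turning points.** Take $V=E-\rho x_1$ in (3), and separate a transverse factor $e^{i\xi\cdot x'/h}$. This gives (5) with $P(k)=(k^2+|\xi|^2-1)^2/\rho$.

For $\xi=0$, the point $a$ has $k_*=\pm1$ and $c_2=4/\rho$, with decaying amplitude $\mathrm{Ai}(-(\rho/4)^{1/3}\sigma)$. The point $b$ has $k_*=0$ and $c_2=-2/\rho$, with decaying amplitude $\mathrm{Ai}((\rho/2)^{1/3}\sigma)$. These are the two Airy profiles of [1], so multiple scales does apply at $b$. At $|\xi|=1$, which is possible only for $d\ge2$, the two turning points merge and $m=4$.

## 3 Behaviour near a wall due to four coalescing saddles

When the merged turning points lie next to a wall, the inner operator is
$$
M(\mu)=(\partial_\tau^2+\mu)^2+\tau,\qquad \tau>0,\qquad u'(0)=u'''(0)=0, \tag{7}
$$
where $\mu$ measures the detuning of $|\xi|$ from $1$. Its form is $\|u''+\mu u\|^2+\int\tau|u|^2$, on functions in $H^2$ with $u'(0)=0$ and $\tau^{1/2}u\in L^2$. Denote its eigenvalues by $\Theta_1(\mu)\le\Theta_2(\mu)\le\cdots$; they are positive. The case $\mu=0$ is the Fourier transform of the even part of the oscillator studied in [14]. Here we need to minimise $\Theta_1$ over $\mu$.

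### 3.1 A convergence principle

We shall use a standard consequence of the min–max principle. Let $\mathfrak q_h$ and $\mathfrak q$ be non-negative closed forms with discrete spectra on real Hilbert spaces $\mathcal H_h$ and $\mathcal H$. Let $T_h:\mathcal H\to\mathcal H_h$ be linear, with $\|T_hF\|\to\|F\|$ for each $F$. Write $u_h\to F$ when $\|u_h-T_hF\|\to0$. Suppose that:

- **(a)** every sequence with $\|u_h\|$ and $\mathfrak q_h(u_h)$ bounded has a subsequence with $u_h\to F$ and $\mathfrak q(F)\le\liminf\mathfrak q_h(u_h)$;
- **(b)** for $F$ in a core of $\mathfrak q$ there are $u_h\to F$, linear in $F$, with $\mathfrak q_h(u_h)\to\mathfrak q(F)$.

Then the $j$th eigenvalue of $\mathfrak q_h$ tends to the $j$th eigenvalue $e_j$ of $\mathfrak q$. Condition (b) gives the upper bound. Condition (a), applied to the span of the first $j$ eigenfunctions, gives the lower bound.

Moreover, suppose that $u_{1,h},\dots,u_{j,h}$ are asymptotically orthonormal and $\mathfrak q_h(u_{i,h})\to e_i$. Their subsequential limits $F_i$ are orthonormal and satisfy $\mathfrak q(F_i)\le e_i$. By induction on $i$, each $F_i$ is an eigenfunction for $e_i$.

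### 3.2 The Airy limit

Let $\mu\to+\infty$. Rescale $\tau$ by $(4\mu)^{1/3}$ and put $K=(4\mu)^{1/3}\sqrt\mu$. The form of $(4\mu)^{-1/3}M(\mu)$ becomes
$$
\|w\|^2+\int\tau u^2,\qquad w=\frac{u''+K^2u}{2K}.
$$
We apply Section 3.1 with
$$
T_KF=\sqrt2\operatorname{Re}(e^{iK\tau}F),\qquad \mathfrak q(F)=\|F'\|^2+\int\tau|F|^2,\qquad \operatorname{Im}F(0)=0,
$$
regarding complex functions $F$ as a real Hilbert space. The Riemann–Lebesgue lemma gives $\|T_KF\|\to\|F\|$.

For (a), set $F_K=2^{-1/2}e^{-iK\tau}(u-iu'/K)$. Then $F_K(0)$ is real, and
$$
u=T_KF_K,\qquad F_K'=-i\sqrt2\,e^{-iK\tau}w,\qquad \|u'\|^2=K^2\|u\|^2-2K\langle w,u\rangle .
$$
Thus $F_K$ is bounded in $H^1$, and a subsequence converges weakly and locally uniformly to some $F$. The bound on $\int\tau u^2$ prevents loss of mass, so $u\to F$. Restricting to bounded intervals gives $\int\tau|F|^2\le\liminf\int\tau u^2$. For test functions $G$ we have $\langle w,T_KG\rangle\to\operatorname{Re}\int iF'\bar G$, whence $\|F'\|\le\liminf\|w\|$.

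For (b), take $F$ smooth, of bounded support, and equal to a real constant near zero. Then $u=T_KF$ has $u'(0)=0$ and $w=T_K(iF')+O(K^{-1})$.

The limit is the Airy operator, with a Neumann condition for $\operatorname{Re}F$ and a Dirichlet condition for $\operatorname{Im}F$. Let $-z_1>-z_2>\cdots$ list the zeros of $\mathrm{Ai}'$ ($j$ odd) and $\mathrm{Ai}$ ($j$ even), so that $z_1=1.0187\ldots$ and $z_3=3.248\ldots$. We conclude that
$$
\Theta_j(\mu)=(4\mu)^{1/3}(z_j+o(1))\qquad(\mu\to+\infty). \tag{8}
$$
The limiting profiles are $\mathrm{Ai}(\tau-z_j)\cos K\tau$ for odd $j$ and $\mathrm{Ai}(\tau-z_j)\sin K\tau$ for even $j$.

For $\mu\le0$ we have $\Theta_1(\mu)\ge\mu^2$. Hence $\Theta_1\to\infty$ as $|\mu|\to\infty$, and $\Theta_1$ attains a minimum $\Theta_0$.

### 3.3 Wavenumber selection

To show that the minimiser is unique, we combine a virial identity with a spectral gap, as has been done for the Montgomery operator and its relatives [15]. The additional step here is to locate the critical points using two boundary identities.

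**Positivity.** Extend a real $u$ evenly and take its Fourier transform, which is real and even. The form becomes
$$
\int(k^2-\mu)^2\hat u^2\,dk+\frac1{2\pi}\iint\frac{(\hat u(k)-\hat u(k'))^2}{(k-k')^2}\,dk\,dk'.
$$
Replacing $\hat u$ by $|\hat u|$ strictly lowers this unless $\hat u$ has one sign. Hence no ground state vanishes at $\tau=0$, and so $\Theta_1$ is simple. We choose the normalised ground state $u=U_\mu$ with $\hat u\ge0$. Then
$$
u_0:=u(0)>0,\qquad u_2:=-u''(0)>0 .
$$
Both $\Theta_1$ and $U_\mu$ are analytic in $\mu$, by perturbation theory for forms with a fixed domain [16, Ch. VII].

**Identities at a critical point.** Write $\Theta=\Theta_1(\mu)$, $w=-u''-\mu u$ and $e=\mu^2-\Theta$, so that
$$
u''''+2\mu u''+(\tau+e)u=0 .
$$
The leading exponents at infinity are $\frac45\omega\tau^{5/4}$ with $\omega^4=-1$. None is purely imaginary, so $u$ and its derivatives decay faster than exponentially. Multiplying by $u'$ and by $u'''$ and integrating gives
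$$
u_2^2-eu_0^2=1,\qquad \tfrac32\|u'\|^2=\mu u_2^2-eu_0u_2. \tag{9}
$$

Next, $\Theta'=2(\mu-\|u'\|^2)$, while stationarity under dilations gives $\int\tau u^2=4\|u''\|^2-4\mu\|u'\|^2$. At a critical point, therefore,
$$
\mu=\|u'\|^2>0,\qquad \langle w,u\rangle=0,\qquad \|w\|^2=\Theta/5. \tag{10}
$$
Put $R=u_2/(\mu u_0)>0$. By (9) and (10), $\frac32\mu(u_2^2-eu_0^2)=\mu u_2^2-eu_0u_2$, which rearranges to
$$
\mu^2R^2=e(3-2R). \tag{11}
$$
In particular, $e\ne0$.

**Case $e>0$.** Here $R<3/2$ and $\Theta=\mu^2(1-R)(3+R)/(3-2R)$, which forces $R<1$. The first identity in (9) then gives
$$
u_0^2\,\Theta=\frac{3+R}{2R^2}>2 .
$$
On the other hand, $\frac12\mu u_0^2=\int wu'\le(\mu\Theta/5)^{1/2}$ by (10). Together these imply $\Theta^3>5\mu>5\sqrt\Theta$, and so $\Theta>5^{2/5}>1$.

**Case $e<0$.** Here $R>3/2$, and $-e=\mu^2R^2/(2R-3)\ge3\mu^2$ because $(R-3)^2\ge0$. Hence $\Theta\ge4\mu^2$.

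It follows that every critical point with $\Theta<1$ lies in $(0,\frac12)$.

**Second variation.** The trial function $e^{-b\tau^2}$ has Rayleigh quotient $2b^2+(\mu-b)^2+(2\pi b)^{-1/2}$. Taking $b=0.3$ gives
$$
\Theta_1(\mu)<0.91+(\mu-0.3)^2 .
$$
Thus $\Theta_0<0.91$, all global minimisers lie in $(0,\frac12)$, and $\Theta_1<1$ throughout $[0,\frac12]$.

For any admissible $f$ and $b>0$, completing the square gives
$$
\|f''+\mu f\|^2\ge b\|f'\|^2-(b\mu+b^2/4)\|f\|^2 .
$$
Comparison with the Neumann Airy operator yields $\Theta_j(\mu)\ge b^{1/3}z_{2j-1}-b\mu-b^2/4$. On $[0,\frac12]$, the choice $b=1$ gives $\Theta_2>2.49$, and $b=0.343$ gives $\Theta_1>0.51$.

At any critical point in this interval, second-order perturbation theory and (10) now give
$$
\Theta''=2-8\langle w,(M-\Theta)^{-1}w\rangle\ge2-\frac{8\Theta}{5(\Theta_2-\Theta)}>2-\frac{8}{5\times1.49}>0.9,
$$
where the inverse acts on $u^\perp$. Every such point is a strict local minimum, so there is only one. In summary:

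**Theorem 3.** *The function $\Theta_1$ has a unique global minimiser $\mu_0$. With $\Theta_0''=\Theta_1''(\mu_0)$,*
$$
0<\mu_0<\tfrac12,\qquad 0.51<\Theta_0<0.91,\qquad 0.9<\Theta_0''\le2 .
$$
*Consequently $\Theta_1(\mu)-\Theta_0\ge c\min\{(\mu-\mu_0)^2,1\}$ for all real $\mu$.*

We write $U=U_{\mu_0}$.

## 4 The fastest growing modes

We now assume that $V$ vanishes at a single point $x_0$, in one of the two generic ways.

- **Interior case.** Here $x_0\in\Omega$ and the Hessian of $V$ at $x_0$ is positive definite. Set $n=d$.
- **Boundary case.** Here $x_0\in\partial\Omega$, the inward derivative $\rho$ of $V$ at $x_0$ is positive, and the Hessian of $V|_{\partial\Omega}$ at $x_0$ is positive definite. Set $n=d-1$.

Let $q_1\le\dots\le q_n$ be the eigenvalues of the relevant Hessian, and let $s\in\mathbb R^n$ be coordinates centred at $x_0$ along its axes. In the interior case these are Cartesian. In the boundary case they are geodesic normal coordinates of the nearest boundary point, and $y$ is the distance to $\partial\Omega$. Terms involving $y$ are omitted in the interior case.

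### 4.1 Reduction to a flat problem

Let $H_0=A_0^2+V_0$, with form $\mathcal Q_0$ and eigenvalues $E_j^0$, be the operator (3) on the flat space $\mathbb R^n$ or half-space $\mathbb R^n\times\mathbb R_+$, with
$$
V_0=\rho y+\tfrac12\sum_iq_is_i^2 .
$$

**Localisation.** Let $p$ be an eigenfunction of $H$ with $E\le Ch^{2/3}$. Put $v=Ap$ and $\chi=\exp(h^{-2/3}\min\{V,1\})$. Green's formula gives
$$
\int\chi^2\big(v^2+(V-E)p^2\big)=h^2\int\nabla(\chi^2)\cdot(v\nabla p-p\nabla v). \tag{12}
$$
Here $h|\nabla\chi|\le Ch^{1/3}\chi$, and $\nabla\chi$ is supported in $\{V\le1\}$.

Let $\mathcal M^2=\int\chi^2(v^2+Vp^2)$. Applying (4) with the weight $\chi\min\{1,(2-V)_+\}$ gives
$$
\|\chi h\nabla p\|_{\{V\le1\}}\le C(\mathcal M+\|\chi p\|),\qquad \|\chi h\nabla v\|_{\{V\le1\}}\le C(\mathcal M+E\|\chi p\|).
$$
Hence (12) implies
$$
\mathcal M^2\le Ch^{2/3}\|\chi p\|^2+Ch^{1/3}\mathcal M(\mathcal M+\|\chi p\|),
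$$
so that $\mathcal M^2\le C_1h^{2/3}\|\chi p\|^2$ for small $h$. Splitting the domain at $V=2C_1h^{2/3}$, below which $\chi$ is bounded, shows that $\|\chi p\|\le C$ and $\mathcal M\le Ch^{1/3}$.

The same proof applies to $H_0$. There $\chi^2$ is a constant plus a compactly supported function, and for the constant part (12) is just $\mathcal Q_0(p)=E$.

**Comparison.** Multiply $p$ by a smooth product cutoff equal to one for $|s|\le h^{5/16}$, $y\le h^{5/8}$, and supported in the box of twice that size. This preserves the Neumann condition. Outside the smaller box $\chi\ge\exp(ch^{-1/24})$, so the part removed has norm and form smaller than any power of $h$.

In the larger box, the metric and volume density differ from the flat ones by $O(y+|s|^2)=O(h^{5/8})$, and $V=V_0(1+O(h^{5/16}))$. For Neumann functions $f$ supported there, even reflection and Plancherel's theorem give
$$
\|(A-A_0)f\|\le Ch^{5/8}\|h^2\nabla^2f\|+Ch\|h\nabla f\|\le Ch^{5/8}(\|A_0f\|+\|f\|).
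$$
Therefore
$$
\big|\mathcal Q(f)^{1/2}-\mathcal Q_0(f)^{1/2}\big|\le Ch^{5/16}\mathcal Q_0(f)^{1/2}+Ch^{5/8}\|f\| .
$$
Suppose that $E_j^0=O(h^\vartheta)$ with $\frac23\le\vartheta\le1$. We apply min–max to the cut-off eigenfunctions, first those of $H_0$ and then those of $H$, and find
$$
E_j=E_j^0+O(h^{5/8+\vartheta/2}). \tag{13}
$$
Below, $\vartheta$ will be $\frac23$, $\frac45$ or $1$. The errors are then $O(h^{23/24})$, $O(h^{41/40})$ and $O(h^{9/8})$, each smaller than the last term that we retain.

The cut-off eigenfunctions $\tilde p_j$ of $H$ are asymptotically orthonormal in the flat space, and $\mathcal Q_0(\tilde p_j)$ equals $E_j^0\|\tilde p_j\|^2$ up to the error in (13). The last statement of Section 3.1 will therefore apply to them.

### 4.2 Solution of the flat problem

In the boundary case put
$$
\delta=(\rho h)^{2/5},\qquad \ell=\rho^{-1/5}h^{4/5},\qquad y=\ell\tau .
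$$
Let $\hat u(\xi,\tau)$ be the Fourier transform in $s$ with kernel $e^{-is\cdot\xi/h}$, normalised so that $u\mapsto\hat u$ is unitary. Then $H_0$ becomes exactly
$$
\delta^2M(\mu)-\frac{h^2}2\sum_iq_i\partial_{\xi_i}^2,\qquad \mu=\frac{1-|\xi|^2}{\delta}. \tag{14}
$$
In the interior case the first term is $(1-|\xi|^2)^2$ instead.

**Case $n=0$.** This is the boundary case in one dimension, and (14) is $\delta^2M(1/\delta)$. Section 3.2 gives $E_j^0=(2\rho h)^{2/3}(z_j+o(1))$, together with the Airy profiles on the scale $(4h^2/\rho)^{1/3}$.

**The radial problem.** For $n\ge1$, define
$$
(E^\flat,k_h,\nu)=\begin{cases}\big(\Theta_0\delta^2,\ \sqrt{1-\mu_0\delta},\ \Theta_0''\big)&\text{in the boundary case},\\ (0,\ 1,\ 2)&\text{in the interior case}.\end{cases} \tag{15}
$$
In the interior case we read $U_\mu=U=1$. Set $|\xi|=k_h+\sqrt h\,\zeta$ and $\mathfrak q_h(u)=h^{-1}(\mathcal Q_0(u)-E^\flat\|u\|^2)$. Writing $|\hat u|$ for the norm in $\tau$, we have
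$$
\mathfrak q_h(u)\ge\int\Big(\frac h2\sum_iq_i|\partial_{\xi_i}\hat u|^2+W_h(\zeta)|\hat u|^2\Big)d\xi, \tag{16}
$$
where $W_h=h^{-1}\delta^2(\Theta_1(\mu)-\Theta_0)$ in the boundary case and $W_h=h^{-1}(1-|\xi|^2)^2$ in the interior case.

Equality holds in (16) when each $\hat u(\xi,\cdot)$ is a multiple of $U_\mu$. Otherwise the excess is at least
$$
\frac{\delta^2}{h}\int\big(\Theta_2(\mu)-\Theta_1(\mu)\big)|\hat u^\perp|^2d\xi, \tag{17}
$$
where $\hat u^\perp$ is the component orthogonal to $U_\mu$.

Since $\mu-\mu_0=-\sqrt h\,\zeta(|\xi|+k_h)/\delta$, Theorem 3 gives
$$
W_h(\zeta)\to2\nu\zeta^2\ \text{ locally uniformly},\qquad W_h(\zeta)\ge c\min\{\zeta^2,h^{-1/5}\}. \tag{18}
$$
In the interior case (18) is immediate. Now consider the scalar form
$$
\int\Big(\frac q2|f'|^2+W_h|f|^2\Big)|\xi|^{n-1}d\zeta\quad\text{on }L^2(|\xi|^{n-1}d\zeta), \tag{19}
$$
where $q$ may vary with $h$ but has a positive limit, also written $q$. By (18), sequences with bounded form lose no mass to large $|\zeta|$. The weight tends to one locally uniformly. Rellich's theorem and weak lower semicontinuity therefore give property (a), with limit operator
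$$
-\frac q2\partial_\zeta^2+2\nu\zeta^2,\qquad\text{whose eigenvalues are }(2m+1)\sqrt{\nu q},\quad m\ge0. \tag{20}
$$

On bounded $\zeta$-intervals we have $\mu\to\mu_0$ and $\Theta_2-\Theta_1>1$, while $\delta^2/h\to\infty$. Hence (17) and (18) also show that
$$
\|\hat u-\langle\hat u,U\rangle_\tau U\|\to0\quad\text{whenever }\|u\|\text{ and }\mathfrak q_h(u)\text{ are bounded}. \tag{21}
$$

**Case $n=1$.** A real $u$ is determined by $\hat u$ on $\xi>0$. For complex $G\in L^2(\mathbb R)$, let $T_hG$ be the real function whose transform there is $2^{-1/2}h^{-1/4}G(\zeta)U(\tau)$.

Property (a) follows from (16) and (21), on applying (19) to $\langle\hat u,U\rangle_\tau$. For (b), take $G\in C_c^\infty$ and replace $U$ by $U_\mu$. Then (16) is an equality, and $\partial_\zeta U_\mu=O(h^{1/10})$ on the support of $G$.

The limit is thus (20) with $q=q_1$, acting on complex functions regarded as a real space, so each eigenvalue occurs twice. Its eigenfunctions are complex multiples of scaled Hermite functions, as are their inverse Fourier transforms.

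**Case $n\ge2$.** For a unit vector $\omega$, put $q(\omega)=(\sum_i\omega_i^2/q_i)^{-1}$. Then $q(\omega)\ge q_1$, with equality exactly on the $q_1$-eigenspace of the Hessian. With $f=|\hat u|$ and $\omega=\xi/|\xi|$, the Cauchy–Schwarz inequality gives
$$
\sum_iq_i|\partial_{\xi_i}\hat u|^2\ge\sum_iq_i(\partial_{\xi_i}f)^2\ge q(\omega)(\omega\cdot\nabla f)^2 .
$$
By (a), the lowest Rayleigh quotient of (19) is at least $\sqrt{\nu q}-o(1)$. This is uniform for $q\in[q_1,q_n]$, since $q$ was allowed to vary with $h$. Applying it on each ray in (16) yields
$$
\mathfrak q_h(u)\ge\int\Big(\sqrt{\nu q(\xi/|\xi|)}-o(1)\Big)|\hat u|^2d\xi. \tag{22}
$$

For the upper bound we may use complex trial functions, since $H_0$ is real. Take
$$
\hat u=G(\zeta)\,b(h^{-1/4}\xi_2,\dots,h^{-1/4}\xi_n)\,U_\mu\quad\text{for }\xi_1>0,
$$
and $\hat u=0$ otherwise. Here $G\in C_c^\infty$, and $b$ ranges over a fixed $j$-dimensional subspace of $C_c^\infty$. On the support, $\xi$ tends to the first coordinate vector. Hence $\sqrt h\,\partial_{\xi_1}\hat u=G'bU+o(1)$, while $\sqrt h\,\partial_{\xi_i}\hat u=o(1)$ for $i\ge2$.

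The Rayleigh quotient therefore tends, uniformly on this subspace, to that of $G$ for (20) with $q=q_1$. Optimising over $G$ and using (22), we find that each fixed eigenvalue of $\mathfrak q_h$ tends to $\sqrt{\nu q_1}$. Finally, applying (18) and (22) to $\tilde p_j$ shows that its Fourier mass concentrates where $|\xi|=1$ and $q(\xi)=q_1$.

### 4.3 Growth rates and mode shapes

Write $p\simeq f$ if $\|p-f\|\to0$ once $f$ has been restricted to a fixed coordinate neighbourhood of $x_0$, normalised, and given a suitable sign. Let $\psi_m$ be the $m$th Hermite function, with $\psi_0(s)\propto e^{-s^2/2}$. Combining Sections 4.1 and 4.2 proves our main result.

**Theorem 4.** *Assume the interior or the boundary case, fix $j$, and let $h\to0$. The growth rate $\lambda_j=\lambda_*-\gamma E_j$ and its mode $p_j$ behave as follows, with $E^\flat$, $k_h$ and $\nu$ given by (15). The factor $U(y/\ell)$ is omitted in the interior case.*

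*(i) If $n=0$, then $E_j=z_j(2\rho h)^{2/3}+o(h^{2/3})$ and*
$$
p_j\simeq\mathrm{Ai}\Big(\Big(\frac{\rho}{4h^2}\Big)^{1/3}y-z_j\Big)\times\begin{cases}\cos(y/h),&j\text{ odd},\\ \sin(y/h),&j\text{ even}.\end{cases}
$$

*(ii) If $n=1$ and $j\in\{2m+1,2m+2\}$, then*
$$
E_j=E^\flat+(2m+1)\sqrt{\nu q_1}\,h+o(h),
$$
*and, for some phase $\theta_{j,h}$,*
$$
p_j\simeq\cos\Big(\frac{k_hs}{h}+\theta_{j,h}\Big)\,\psi_m\Big(\Big(\frac{q_1}{4\nu}\Big)^{1/4}\frac{s}{\sqrt h}\Big)\,U\Big(\frac y\ell\Big).
$$

*(iii) If $n\ge2$, then $E_j=E^\flat+\sqrt{\nu q_1}\,h+o(h)$ and $p_j\simeq f_{j,h}(s)U(y/\ell)$. The Fourier mass of $f_{j,h}$, in the variable $\xi$, concentrates on the unit vectors of the $q_1$-eigenspace of the Hessian.*

Equation (2) follows on substituting $g=\gamma\rho$, $q=\gamma q_1$, $2\gamma h^2=\alpha\varepsilon^2$ and $\gamma h^4=\beta\varepsilon^4$.

## 5 Discussion

Theorem 4(i) shows that the modulated Airy solution of [1] is the limit of true eigenfunctions, with the full heterogeneity and boundary conditions retained. Parts (ii) and (iii) show that this law does not persist in higher dimensions. A mode can reduce its loss of growth rate from order $\varepsilon^{2/3}$ to order $\varepsilon^{4/5}$ by turning its wavevector along the wall. The leading correction is then set by $\beta$ rather than $\alpha$.

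The turning point $b$ plays no part in a one-dimensional Turing instability. Here its counterpart at non-zero transverse wavenumber merges with $a$ and helps to determine the threshold. Both at a wall and in the interior, the selected wavevector follows the available direction along which $r$ falls most slowly.

The results have limits. Theorem 1 controls the evanescent region for all modes, but we have not constructed the oscillatory part of highly excited modes in several dimensions. Theorem 2 proves the conjecture of [1] for polynomial phases on the inner scale, which is where that paper made its comparison. It does not replace the expansion of [3] on a fixed neighbourhood of the turning point. The constants in Theorem 3 are characterised exactly and bounded, but have not been evaluated numerically.

Three further questions are the phase in Theorem 4(ii), the finer splitting of the eigenvalues in Theorem 4(iii), and the persistence of the selected orientation in the nonlinear problem, particularly when the bifurcation is subcritical.

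## References

1. V. Klika, M. P. Dalwadi, A. L. Krause and E. A. Gaffney, *Integral asymptotics, coalescing saddles, and multiple-scales analysis of a generalised Swift–Hohenberg equation*, arXiv:2503.23069.
2. A. L. Krause, V. Klika, E. Villar-Sepúlveda, A. R. Champneys and E. A. Gaffney, *Pattern localisation in the Swift–Hohenberg equation via slowly varying spatial heterogeneity*, arXiv:2409.13043.
3. C. Chester, B. Friedman and F. Ursell, *An extension of the method of steepest descents*, Proc. Cambridge Philos. Soc. 53 (1957).
4. T. W. Hiscock and S. G. Megason, *Orientation of Turing-like patterns by morphogen gradients and tissue anisotropies*, Cell Systems 1 (2015).
5. L. Rapp, F. Bergmann and W. Zimmermann, *Pattern orientation in finite domains without boundaries*, arXiv:1512.05576.
6. D. L. Coelho, E. Vitral, J. Pontes and N. Mangiavacchi, *Stripe patterns orientation resulting from nonuniform forcings and other competitive effects in the Swift–Hohenberg dynamics*, arXiv:2008.00319.
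7. I. C. Walton, *On the onset of Rayleigh–Bénard convection in a fluid layer of slowly increasing depth*, Stud. Appl. Math. 67 (1982).
8. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.
9. B. Helffer and J. Sjöstrand, *Puits multiples en mécanique semi-classique V: étude des minipuits*, in Current Topics in Partial Differential Equations, Kinokuniya, 1986.
10. S. Fournais and B. Helffer, *Spectral Methods in Surface Superconductivity*, Birkhäuser, 2010.
11. H. Cornean, D. Krejčiřík, T. G. Pedersen, N. Raymond and E. Stockmeyer, *On the two-dimensional quantum confined Stark effect in strong electric fields*, SIAM J. Math. Anal. 54 (2022).
12. F. Ursell, *Integrals with a large parameter. Several nearly coincident saddle-points*, Proc. Cambridge Philos. Soc. 72 (1972).
13. J. N. L. Connor and P. R. Curtis, *Differential equations for the cuspoid canonical integrals*, J. Math. Phys. 25 (1984).
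14. S. O. Durugo and J. Lőrinczi, *Spectral properties of the massless relativistic quartic oscillator*, arXiv:1712.02816.
15. B. Helffer, *The Montgomery model revisited*, Colloq. Math. 118 (2010); B. Helffer and M. Persson, *Spectral properties of higher order anharmonic oscillators*, arXiv:0912.0872.
16. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
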